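# Polynomial-time Monte Carlo calculation of the exact dynamic response of bosons in an optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

**We consider one-dimensional bosons with contact repulsion in an optical lattice of arbitrary depth, in continuous space and at zero temperature. We give a classical Monte Carlo algorithm for the dynamic structure factor $S(k,\omega)$ that uses no variational wave function, and we prove bounds on both its error and its running time. For a Gaussian resolution function of width $\eta$, the error is a prescribed fraction $\varepsilon$ of the static structure factor. The time is polynomial in the system size, in $1/\varepsilon$ and in the inverse charge gap, times $\exp[C(\omega/\eta)\sqrt{\ln(1/\varepsilon)}]$. At fixed resolving power $\omega/\eta$ the cost is therefore polynomial down to the lowest phonon. The algorithm measures the charge gap itself, and for chemical potentials outside a set of arbitrarily small measure no assumption on this gap is needed. The spectral densities of the nonlinear response are obtained in the same way at every fixed order.**

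## 1 Introduction

Bragg spectroscopy probes the excitations of a quantum gas through the dynamic structure factor $S(k,\omega)$, convolved with a resolution function set by the pulse [1]. For a one-dimensional Bose gas without external potential, this quantity follows from the Bethe ansatz [2]. An optical lattice destroys integrability. Deep lattices can be treated in the Bose-Hubbard approximation, by exact diagonalization [3] or the density matrix renormalization group [4]. To include shallow lattices, Gartner, Mazzanti and Zillich [5] applied time-dependent variational Monte Carlo (tVMC) [6] in continuous space. With a Jastrow-Feenberg wave function they obtained the linear and nonlinear response, and found the dispersion of Ref. [3] but not its multipeak structure. Neural quantum states have since extended variational spectroscopy to large spin systems [7,8]. These calculations come without a bound on the error due to the ansatz.

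Path integral methods have no variational bias, but they must sample paths and then continue the data to real frequency. For the second step there are linear estimators of smeared spectra [9,10] and certified bounds [11,12], which take reliable samples as given. Efficient sampling has been proved for spin chains at inverse temperatures logarithmic in the size [13], for XY ferromagnets [14,15], and recently for a class of Fermi-Hubbard models [16]. Further ground-state algorithms exist for gapped chains [17], and gap bounds and algorithms for Lee-Yang and stability-preserving Hamiltonians [18–20]. We know of no algorithm with a proven error and a polynomial running time for the real-frequency response of bosons in a continuous lattice potential.

In this work we give such an algorithm for the Hamiltonian of Ref. [5], at any lattice depth and any repulsive coupling. We write the path integral as a permanent and sample it with the algorithm of Jerrum, Sinclair and Vigoda [21], following the strategy of Bravyi and Gosset [14] of reducing a quantum problem to matchings. We control the projection on the ground state by the charge gap, and we bound the error of the continuum limit. Finally, we construct a polynomial filter of the type used in Ref. [10], with a cost that depends exponentially only on the ratio $\omega/\eta$. The main result is Theorem 1. It is a statement about computational complexity, and we report no simulations.

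## 2 Method

We consider $N$ bosons on a ring of length $L\ge1$, with $\hbar=2m=1$ and

$$
H=\sum_{i=1}^N\Big(-\frac{\partial^2}{\partial x_i^2}+V(x_i)\Big)+g\sum_{i<j}\delta(x_i-x_j),\qquad g>0. \tag{1}
$$

The potential is a nonnegative trigonometric polynomial $V=\sum_qV_qe^{iqx}$, and we set $\|V\|=\sum_q|V_q|(1+|q|)$. All wave numbers lie in $(2\pi/L)\mathbb Z$. The system of Ref. [5] is $V=V_0\sin^2\pi x$ with $N=L$.

Let $E_0\le E_1\le\dots$ be the bosonic energies and $\psi_n$ the eigenstates, with $\psi_0$ real. A constant trial function gives $E_0\le N\|V\|+gN^2/L$. The charge gap is

$$
\Delta=E_0(N+1)+E_0(N-1)-2E_0(N). \tag{2}
$$

With $\rho_k=\sum_ie^{ikx_i}$, the dynamic and static structure factors are

$$
S(k,E)=\frac1N\sum_n|\langle\psi_n|\rho_k|\psi_0\rangle|^2\,\delta(E-E_n+E_0),\qquad S(k)=\int S(k,E)\,dE .
$$

For $\omega\ge0$ and a width $\eta>0$ we want to calculate

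$$
I(k,\omega)=\int S(k,E)\,G(E)\,dE,\qquad G(E)=e^{-(E-\omega)^2/2\eta^2}. \tag{3}
$$

The broadened dynamic structure factor is $I/(\sqrt{2\pi}\eta)$. We call $R=\omega/\eta$ the resolving power.

We assume $\Delta>0$ and measure the size of the problem by

$$
\mathcal P=N+L+\|V\|+g+g^{-1}+|k|+\omega+\eta+\eta^{-1}+\Delta^{-1},
$$

to which we add the number of bits of the input. The letter $C$ denotes computable absolute constants, and "poly" stands for a quantity bounded by $C\mathcal P^C$.

### 2.1 Discretized model

We introduce a grid with an odd number $M\ge3$ of points and spacing $a=L/M\le1$. This spacing will be much smaller than the lattice period, so no single-band approximation is made. With $(hf)(x)=[2f(x)-f(x+a)-f(x-a)]/a^2$, the grid Hamiltonian is

$$
H_a=\sum_i\big(h_i+V(x_i)\big)+\frac ga\sum_{i<j}\mathbf 1[x_i=x_j].
$$

For up to $N+1$ particles its norm is at most $\Lambda=(N+1)(4/a^2+\|V\|)+g(N+1)^2/a$.

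We choose an integer $K$ so large that the time step $\tau_0=a/(gK)$ satisfies $\tau_0\Lambda\le1/4$. If $n_x$ is the occupation of grid point $x$, we define

$$
P=\prod_i(1-\tau_0h_i),\qquad
D=\prod_i\big(1-\tau_0V(x_i)\big)\prod_x\prod_{j=0}^{n_x-1}\Big(1-\frac jK\Big),\qquad
T=D^{1/2}PD^{1/2}. \tag{4}
$$

The spectra of $P$ and $D$ lie in $[3/4,1]$. The sum of all the terms $j/K$ equals $\tau_0g/a$ times the number of coinciding pairs. Hence $T=1-\tau_0H_a+O(\tau_0^2\Lambda^2)$, and

$$
T=e^{-\tau_0\hat H},\qquad \hat H\ge0,\qquad \|\hat H-H_a\|\le C\tau_0\Lambda^2 . \tag{5}
$$

Rounding the values $V(x)$ down to nonnegative rationals, with error at most $\tau_0$, preserves Eq. (5).

Hats refer to $\hat H$. The matrix $T$ is irreducible and has nonnegative entries. Its largest eigenvalue $\lambda_N=e^{-\tau_0\hat E_0}$ therefore has a positive, permutation-symmetric eigenvector $\hat\psi_0$.

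Let $J$ be the isometry that maps each normalized plane wave on the grid to the continuum plane wave with the same momenta $|p_i|<\pi/a$. We set

$$
A=\Big(1-\sum_i\partial_i^2\Big)^{-1/2},\qquad Q=(H+1)^{-1},\qquad \hat Q=J(\hat H+1)^{-1}J^\dagger .
$$

**Lemma 1.** *We have*

$$
\|Q-\hat Q\|\le\xi:=C(1+N\|V\|+gN^2)\sqrt a+C\tau_0\Lambda^2, \tag{6}
$$

$$
\|(\rho_k-J\rho_kJ^\dagger)A\|\le2Na(1+|k|). \tag{7}
$$

*Proof.* The operators $e^{ikx_i}$ and $Je^{ikx_i}J^\dagger$ agree on plane waves with $\max_j|p_j|<\pi/a-|k|$, and their difference has norm at most 2. If $|k|\le1/a$, then $A\le a/(\pi-1)$ on all other plane waves. If $|k|>1/a$, we use $2\le2a|k|$. Summing over $i$ gives Eq. (7).

Next let $A_a=J(1+\sum_ih_i)^{-1/2}J^\dagger$. Like $A$, it is diagonal in momentum. Inside the Brillouin zone of the grid, the kinetic energies $e=\sum p_i^2$ and $e_a=\sum(4/a^2)\sin^2(p_ia/2)$ obey $4e/\pi^2\le e_a\le e$ and $e-e_a\le a^2e^2/12$. Thus $A_a-A$ is bounded both by $Ca^2(1+e)^{1/2}$ and by $C(1+e)^{-1/2}$, and hence by their geometric mean. Outside the zone $A_a=0$ and $A\le a/\pi$. It follows that

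$$
\|A-A_a\|\le Ca. \tag{8}
$$

The contact term of a pair $(i,j)$ is $g\gamma^\dagger\gamma$. Here $\gamma$ sums the Fourier coefficients over $p_i,p_j$ at fixed $p_i+p_j$ and multiplies by $L^{-1/2}$. On the grid it is replaced by $\gamma_a$, for which $p_i+p_j$ is fixed modulo $2\pi/a$. For an operator $b(p)$ diagonal in momentum, the Cauchy-Schwarz inequality gives

$$
\|\gamma b\|^2\le\sup\,L^{-1}\sum|b(p)|^2 , \tag{9}
$$

where the sum runs over one such set of momenta and the supremum over all sets. The same holds for $\gamma_a$. Within a set, each of $p_i,p_j$ determines the other. In particular $\|\gamma A\|,\|\gamma_aA_a\|\le C$.

We split the momenta into a low part, $|p_i|,|p_j|\le1/a$, and the rest. On the low part $\gamma_a$ and $\gamma$ agree, and Eqs. (8) and (9) bound the squared norm of $\gamma(A-A_a)$ by $Ca^2\cdot a^{-1}$. On the rest, the squared norms of $\gamma A$ and $\gamma_aA_a$ are each at most $CL^{-1}\sum_{|p|>1/a}p^{-2}\le Ca$. Therefore $\|\gamma A-\gamma_aA_a\|\le C\sqrt a$.

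We now write

$$
Q=A(1+B)^{-1}A,\qquad B=A\sum_iV(x_i)A+g\sum_{i<j}(\gamma A)^\dagger(\gamma A)\ge0 .
$$

In the same way $J(H_a+1)^{-1}J^\dagger=A_a(1+B_a)^{-1}A_a$ with $B_a\ge0$. The contact estimate, together with Eqs. (7) and (8) applied to the Fourier components of $V$, gives $\|B-B_a\|\le C(N\|V\|+gN^2)\sqrt a$. Since $B,B_a\ge0$, we have $\|(1+B)^{-1}-(1+B_a)^{-1}\|\le\|B-B_a\|$. Equations (5) and (8) then give Eq. (6). ∎

Choosing first $a$ and then $K$, we reach any prescribed $\xi$ with $M$, $K$ and $1/\tau_0$ polynomial in $\mathcal P/\xi$.

Both $Q$ and $\hat Q$ commute with permutations, and we restrict them to bosonic states. By the min-max principle their ordered eigenvalues differ by at most $\xi$. Thus $\hat E_j\to E_j$ as $\xi\to0$, and for $\xi\le1/(2+2E_0)$,

$$
|E_0-\hat E_0|\le\mathrm{poly}\cdot\xi . \tag{10}
$$

The same holds for $N\pm1$ particles.

### 2.2 Monte Carlo sampling

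A path is a sequence $\boldsymbol x_0,\dots,\boldsymbol x_n$ of configurations on the grid. Its weight and the sum of all weights are

$$
\mathcal W=\prod_{t=0}^nD(\boldsymbol x_t)\prod_{t=0}^{n-1}P(\boldsymbol x_t,\boldsymbol x_{t+1}),\qquad
Z_n=\langle u|T^n|u\rangle, \tag{11}
$$

where $u(\boldsymbol x)=D(\boldsymbol x)^{1/2}$.

We use the following theorem [21]. The permanent of a matrix with nonnegative rational entries can be estimated to relative error $\zeta$, with failure probability $\vartheta$, in time polynomial in the input length, $1/\zeta$ and $\ln(1/\vartheta)$. By self-reducibility [22], one can also draw a perfect matching of the associated bipartite graph with probability proportional to its weight, up to total variation distance $\zeta$, in polynomial time.

**Lemma 2.** *In time polynomial in $N,n,M,K$, the input length and $1/\zeta$, one can estimate $Z_n$ to relative error $\zeta$, and draw a path from a distribution within total variation distance $\zeta$ of $\mathcal W/Z_n$.*

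*Proof.* We give each space-time point $K$ lanes, and consider a directed graph with vertices $(t,x,l)$, where $0\le t\le n$ and $1\le l\le K$. Let $w(x)=(1-\tau_0V(x))/K$. The arc from $(t,x,l)$ to $(t+1,y,l')$ has weight $(1-\tau_0h)_{xy}\,w(y)$. We add $N$ sources, with arcs of weight $w(x)$ to every $(0,x,l)$, and $N$ sinks, with arcs of weight 1 from every $(n,x,l)$.

Consider $N$ vertex-disjoint routes from the sources to the sinks. If $n_x$ routes pass through a space-time point, their lanes can be chosen in $K(K-1)\cdots(K-n_x+1)$ ways. Together with the factors $w$, this reproduces $D(\boldsymbol x_t)$. Summing over lanes and over the assignment of sinks therefore gives the weight $N!\,\mathcal W$.

Now split every vertex $(t,x,l)$ into an outgoing and an incoming copy, joined by an edge of weight 1. The sources and outgoing copies form one side of a bipartite graph, and the sinks and incoming copies form the other. Each arc becomes an edge. Because the directed graph has no cycles, perfect matchings correspond one-to-one to families of disjoint routes, with every unused vertex matched to its own copy. The permanent is thus $N!\,Z_n$, and the quoted theorem applies. ∎

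### 2.3 Projection on the ground state

To choose the length of the paths we need a lower bound on the excitation gap that can itself be computed. Related gap bounds are derived in Refs. [18–20]. We give a direct proof of the version we need, by the classical exchange of two matchings along alternating paths [23].

**Lemma 3.** *$\hat E_1-\hat E_0\ge\hat\Delta$ and $E_1-E_0\ge\Delta$.*

*Proof.* We use the graph of Lemma 2, but connect each source and each sink only to the lanes of one grid point. For a set $U$ of $j$ sources at positions $\boldsymbol x$ and a set $W$ of $j$ sinks at positions $\boldsymbol y$, the total weight of perfect matchings is

$$
Z(U,W)=\sum_{\sigma\in S_j}\big(D^{1/2}T^nD^{1/2}\big)(\boldsymbol x,\sigma\boldsymbol y)\le j!\,\lambda_j^n , \tag{12}
$$

with $\lambda_0=1$. Take disjoint sets $U,U'$ of $N$ sources and $W,W'$ of $N$ sinks, at arbitrary positions, and consider

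$$
Z(U,W)Z(U',W')-Z(U',W)Z(U,W'). \tag{13}
$$

Each product is a sum over pairs of matchings. The union of a pair consists of doubled edges, alternating cycles, and alternating paths whose ends are the sources and sinks. Exchanging the two matchings along a path preserves the product of their weights, and transfers each end of the path to the other matching.

Suppose that no path joins a source to a sink. Exchanging along all paths that end at sources then interchanges $U$ and $U'$ and leaves $W$ and $W'$ in place. This operation is an involution, so all such pairs cancel in Eq. (13).

In every other pair, choose a path from a source to a sink. Its ends lie on opposite sides of the bipartite graph, so it has an odd number of edges and both ends belong to the same matching. Exchanging along it gives one matching with $N+1$ routes and one with $N-1$. The original pair can be recovered from the new pair and the chosen source. By Eq. (12), the modulus of (13) is at most $C_N(\lambda_{N+1}\lambda_{N-1})^n$, with $C_N$ independent of $n$.

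The expressions (13) are the $2\times2$ minors of $N!\,D^{1/2}\Pi T^nD^{1/2}$, where $\Pi$ projects on symmetric functions. Since $D$ is invertible, the second exterior power of $\Pi T^n$ obeys a bound of the same form, with another constant independent of $n$. Its norm is $e^{-n\tau_0(\hat E_0+\hat E_1)}$. Letting $n\to\infty$ gives

$$
\hat E_0(N)+\hat E_1(N)\ge\hat E_0(N+1)+\hat E_0(N-1),
$$

which is the first claim. The second follows as $\xi\to0$. ∎

Since $\hat\psi_0$ is positive and normalized, $\langle\hat\psi_0|u\rangle\ge1/2$, while $\|u\|\le M^{N/2}$. Hence

$$
\tfrac14\lambda_N^n\le Z_n\le M^N\lambda_N^n,\qquad
\Big\|\frac{(T/\lambda_N)^tu}{\langle\hat\psi_0|u\rangle}-\hat\psi_0\Big\|\le2M^{N/2}e^{-t\tau_0\hat\Delta}. \tag{14}
$$

The first relation shows that $-\ln Z_n/(n\tau_0)$ is within $(N\ln M+2)/(n\tau_0)$ of $\hat E_0$. With Lemma 2 and Eq. (10), ground-state energies can therefore be computed to error $d$ in time polynomial in $1/d$ and the parameters of $H$. This step does not involve a gap.

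To find $\Delta$, we estimate it to within $d/2$ for $d=1,\frac12,\frac14,\dots$, with summable failure probabilities, and stop when the estimate is at least $3d/2$. The final value satisfies

$$
\min(1,\Delta/4)\le d\le\Delta . \tag{15}
$$

For $\xi\le1/\mathrm{poly}$ we then have $\hat\Delta\ge d/2$.

The second relation in Eq. (14) controls correlation functions. Let $O_0,\dots,O_\ell$ be diagonal operators of norm at most 1, and let $n_0\le t_0\le\dots\le t_\ell\le n-n_0$. Apply the relation to both ends of the path, in the numerator and in $Z_n$. The average of $\prod_iO_i(\boldsymbol x_{t_i})$ over $\mathcal W/Z_n$ is then

$$
\langle\hat\psi_0|O_0\,(T/\lambda_N)^{t_1-t_0}\,O_1\cdots O_\ell|\hat\psi_0\rangle+O\big(M^{N/2}e^{-n_0\tau_0d/2}\big). \tag{16}
$$

### 2.4 Continuum limit of the response

Let $G_1,\dots,G_\ell$ be Gaussians as in Eq. (3), with centers $\omega_j$ and widths $\eta_j$. We define

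$$
\mathcal M=N^{-\ell-1}\langle\psi_0|\rho_{k_0}\,G_1(H-E_0)\,\rho_{k_1}\cdots G_\ell(H-E_0)\,\rho_{k_\ell}|\psi_0\rangle , \tag{17}
$$

and include all $k_j,\omega_j,\eta_j^{\pm1}$ in $\mathcal P$. For $\ell=1$ and $k_1=-k_0=k$ we have $I=N\mathcal M$.

**Lemma 4.** *For $\xi\le1/\mathrm{poly}$, we have $|\mathcal M-\hat{\mathcal M}|\le(\ell+1)\,\mathrm{poly}\cdot\xi$ and $|S(k)-\hat S(k)|\le\mathrm{poly}\cdot\xi$.*

*Proof.* By Lemma 3, the largest eigenvalue of $Q$ is separated from the others by $1/\mathrm{poly}$. Eigenvector perturbation theory and Eq. (6) give $\|\psi_0-J\hat\psi_0\|\le\mathrm{poly}\cdot\xi$, for a suitable sign of $\psi_0$.

Let $f(y)=G(1/y-1-E_0)$ for $y>0$ and $f(y)=0$ otherwise. We multiply $f$ by a fixed smooth cutoff that equals 1 on $[0,1]$ and vanishes for $y\ge2$. The result is smooth, and its first two derivatives are bounded by poly. Writing $f(y)=\int\tilde f(t)e^{ity}dt$ and using $\|e^{itQ}-e^{it\hat Q}\|\le|t|\xi$, we find

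$$
\|f(Q)-f(\hat Q)\|\le\xi\int|t\tilde f(t)|\,dt\le C\xi\,(\|f'\|_2+\|f''\|_2)\le\mathrm{poly}\cdot\xi .
$$

Here $f(Q)=G(H-E_0)$ and $f(\hat Q)=JG(\hat H-E_0)J^\dagger$. Replacing $E_0$ by $\hat E_0$ in the latter costs at most $|E_0-\hat E_0|/\eta$.

Finally, $A^{-2}\le H+1$, so $\|A^{-1}\psi_0\|$ and $\|A^{-1}G(H-E_0)\|$ are bounded by poly. By Eq. (7), replacing $\rho_k$ by $J\rho_kJ^\dagger$ in front of $\psi_0$ or of $G(H-E_0)$ costs $\mathrm{poly}\cdot\xi$.

We make these replacements in Eq. (17) one at a time, from left to right. All factors have norm at most 1 once each $\rho_k$ is divided by $N$, so the errors add. The bound on $S(k)=\|\rho_k\psi_0\|^2/N$ follows from the same estimates. ∎

### 2.5 From imaginary time to frequency

The paths give access to powers of $e^{-\tau(\hat H-\hat E_0)}$, so we approximate $G(E)$ by a polynomial in $e^{-\tau E}$. We adapt $\tau$ to the frequency $\omega$. This makes the degree independent of the width of the spectrum.

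**Lemma 5.** *Let $r\ge1$ be an integer, $\Omega=\omega+2\eta\sqrt r$ and $\Omega\le1/\tau\le2\Omega$. There is a real polynomial $p(z)=\sum_{j=0}^mc_jz^j$, computable in time $e^{Cm}$ up to a factor polynomial in the input length, such that*

$$
m\le C(R\sqrt r+r),\qquad
\sup_{E\ge0}|p(e^{-\tau E})-G(E)|\le e^{-r},\qquad
\|c\|_1\le2\sqrt{m+1}\;6^m .
$$

*Proof.* Put $\kappa=1/(\tau\eta)$, so that $R+2\sqrt r\le\kappa\le2R+4\sqrt r$. We must approximate

$$
\varphi(z)=\exp\big[-(\kappa\ln z+R)^2/2\big]
$$

on $[0,1]$. This function is smooth, and all its derivatives vanish at $z=0$.

Fix $z=e^{-s}$ with $s\ge0$, and let $b=\kappa s-R$ and $\theta=\sqrt r/\kappa\le1/2$. On the circle $|z'-z|=\theta z$ we have $\ln z'=-s+v$ with $|v|\le2\theta$. The inequality $\operatorname{Re}(b-\kappa v)^2\ge b^2/2-\kappa^2|v|^2$ gives $|\varphi(z')|\le e^{-b^2/4+2r}$. By Cauchy's estimate,

$$
|\varphi^{(r)}(z)|\le r!\,\theta^{-r}\exp\big(rs-b^2/4+2r\big).
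$$

Since $s=(b+R)/\kappa$, we have $rs-b^2/4\le rR/\kappa+r^2/\kappa^2\le5r/4$. Hence

$$
\sup_{[0,1]}|\varphi^{(r)}|\le\big(e^{13/4}\kappa\sqrt r\big)^r .
$$

Jackson's theorem [24] implies that the best uniform approximation on $[0,1]$ of degree $m'>r$ has error at most $(m'-r)^{-r}\sup|\varphi^{(r)}|$. For $m'=r+\lceil e^7\kappa\sqrt r\,\rceil$ this is at most $e^{-15r/4}$.

We take for $p$ the de la Vallée Poussin mean of the Chebyshev series of $\varphi$. It has degree at most $m=2m'$ and an error at most four times larger, which is below $e^{-r}/2$. Its coefficients are one-dimensional integrals. Evaluating them to accuracy $e^{-Cm}$ uses at most the other half of the allowed error.

On $[0,1]$ we have $|p|\le2$. The unit circle lies within the ellipse $|z|+|z-1|\le3$, where Bernstein's inequality gives $|p|\le2(3+\sqrt8)^m\le2\cdot6^m$. Parseval's identity and the Cauchy-Schwarz inequality now give the bound on $\|c\|_1$. ∎

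## 3 Results

### 3.1 Linear response

**Theorem 1.** *There is a classical randomized algorithm with the following property. Its input is the Hamiltonian (1), a wave number $k\neq0$, a frequency $\omega\ge0$, a width $\eta>0$, and tolerances $\varepsilon,\vartheta\in(0,1/3)$. If $\Delta>0$, then with probability at least $1-\vartheta$ it returns a number $\tilde I$ with*

$$
|\tilde I-I(k,\omega)|\le\varepsilon\,S(k)
$$

*within the time*

$$
C\Big(\frac{\mathcal P\ln(1/\vartheta)}{\varepsilon}\Big)^{C}\exp\Big(C\,\frac\omega\eta\sqrt{\ln(1/\varepsilon)}\Big). \tag{18}
$$

*Neither $\Delta$ nor a trial wave function has to be supplied.*

*Proof.* We first bound $S(k)$ from below. The first frequency moment of $S(k,E)$ is $k^2$, by the $f$-sum rule. Since multiplication by $\rho_k$ commutes with the potential and contact terms,

$$
(H-E_0)\rho_k\psi_0=k^2\rho_k\psi_0-2\nabla\rho_k\cdot\nabla\psi_0 .
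$$

With $\|\nabla\psi_0\|^2\le E_0$, the second moment is at most $(\sqrt Nk^2+2|k|\sqrt{E_0})^2$. The Cauchy-Schwarz inequality gives

$$
S(k)\ge\frac{k^2}{(\sqrt N|k|+2\sqrt{E_0})^2}\ge s_0 ,
$$

where $s_0$ is obtained by inserting our upper bound on $E_0$. Because $|k|\ge2\pi/L$, we have $s_0\ge1/\mathrm{poly}$.

Set $\zeta=\varepsilon s_0/10$ and $r=\lceil\ln(10/\varepsilon)\rceil$. The algorithm has four steps.

1. Determine $d$ as in Eq. (15), with failure probability at most $\vartheta/2$.

2. Choose $a$ and $K$ such that $\hat\Delta\ge d/2$, $\tau_0\le1/(2\Omega)$, and both $|I-\hat I|$ and $|S(k)-\hat S(k)|$ are at most $\zeta$. By Lemmas 1 and 4, $M$, $K$ and $1/\tau_0$ are polynomial in $\mathcal P/\varepsilon$.

3. Put $\nu=\lfloor1/(\tau_0\Omega)\rfloor$ and $\tau=\nu\tau_0$, and compute the polynomial $p$ of Lemma 5.

4. Draw independent paths of length $n=2n_0+m\nu$ by Lemma 2, and return the mean of

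$$
Y=\frac1N\sum_{j=0}^mc_j\operatorname{Re}\big[\rho_{-k}(\boldsymbol x_{n_0})\,\rho_k(\boldsymbol x_{n_0+j\nu})\big].
$$

We choose

$$
n_0=\Big\lceil\frac{C}{\tau_0d}\Big(N\ln M+\ln\frac{N\|c\|_1}{\zeta}\Big)\Big\rceil .
$$

By Eq. (16), the exact average of $Y$ is then within $\zeta$ of

$$
\frac1N\big\langle\rho_k\hat\psi_0\big|\,p\big(e^{-\tau(\hat H-\hat E_0)}\big)\big|\rho_k\hat\psi_0\big\rangle .
$$

By Lemma 5 and the spectral theorem, this differs from $\hat I$ by at most $e^{-r}\hat S(k)\le\varepsilon S(k)/5$.

We have $|Y|\le N\|c\|_1$. Sampling within total variation distance $\zeta/(2N\|c\|_1)$ therefore introduces a bias of at most $\zeta$. By Hoeffding's inequality, $C(N\|c\|_1/\zeta)^2\ln(1/\vartheta)$ paths keep the statistical error below $\zeta$ with probability at least $1-\vartheta/2$.

The total error is at most $4\zeta+\varepsilon S(k)/5\le\varepsilon S(k)$. Each step takes a time polynomial in $\mathcal P/\varepsilon$, $\ln(1/\vartheta)$ and $e^m$. Since $m\le C(R\sqrt r+r)$, this gives Eq. (18). ∎

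At fixed resolving power, the cost is polynomial in $1/\varepsilon$ as well as in the system size. At fixed $\varepsilon$, it remains polynomial up to $R=O(\ln\mathcal P)$.

The exponent contains no energy scale of the Hamiltonian. The theorem thus covers a phonon with $\omega\sim1/L$ and $\eta=\omega/R$, for which a real-time calculation would have to propagate the state over a time of order $RL$. It equally covers higher Bloch bands and multiparticle continua, with their spectral weights.

### 3.2 Nonlinear response

In the Lehmann representation, the density response of order $\ell$ is built from matrix elements of $\ell+1$ density operators, with $\ell$ intermediate energies. The quantity (17) is the corresponding spectral density, broadened in each intermediate energy. The $\ell$-th harmonic generated by a pulse with a single wave number $k$, as studied in Ref. [5], involves at leading order the orderings of $(k,\dots,k,-\ell k)$.

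**Theorem 2.** *Fix $\ell\ge0$ and let $\Delta>0$. With probability at least $1-\vartheta$, the quantity $\mathcal M$ can be computed to additive error $\varepsilon$ within the time (18), with $\omega/\eta$ replaced by $\sum_j\omega_j/\eta_j$ and with $C$ depending on $\ell$.*

*Proof.* We use Lemma 4 to make $|\mathcal M-\hat{\mathcal M}|\le\varepsilon/5$. We then apply Lemma 5 to each $G_i$, with $r=\lceil\ln(5(\ell+1)2^\ell/\varepsilon)\rceil$ and its own step $\tau_i=\nu_i\tau_0$. This gives polynomials of degrees $m_i$ with coefficients $c^{(i)}_j$. They are bounded by 2 on $[0,1]$, so substituting them for the Gaussians changes $\hat{\mathcal M}$ by at most $\ell2^\ell e^{-r}\le\varepsilon/5$.

On paths of length $2n_0+\sum_im_i\nu_i$ we average

$$
Y=\sum_{j_1,\dots,j_\ell}c^{(1)}_{j_1}\cdots c^{(\ell)}_{j_\ell}\prod_{i=0}^\ell\frac{\rho_{k_i}(\boldsymbol x_{t_i})}N,
\qquad t_0=n_0,\quad t_i=t_{i-1}+j_i\nu_i .
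$$

We have $|Y|\le\prod_i\|c^{(i)}\|_1\le\exp(C\sum_im_i)$. The projection error (16), the sampling bias and the statistical error are each reduced to $\varepsilon/5$ as in the proof of Theorem 1. ∎

At fixed resolving powers, $\varepsilon$ may be any inverse power of $N$, so the normalization of Eq. (17) is immaterial. The case $\ell=0$ gives $\langle\rho_k\rangle$, with which the elastic line can be subtracted from $I$.

### 3.3 Response at fixed chemical potential

The charge gap equals the Mott gap in the insulator, and in a compressible phase it is expected to be of order $1/L$. We have not proved a polynomial lower bound on $\Delta$ at a prescribed filling. No such bound is needed if the state is specified by its chemical potential. Let $N(\mu)$ minimize $E_0(N)-\mu N$.

**Corollary.** *Fix $L$, $V$, $g$, and numbers $\mu_{\max},\sigma>0$. There is a set of Lebesgue measure at most $\sigma$ such that, for every $\mu\in[0,\mu_{\max}]$ outside this set, $N(\mu)$ can be computed in randomized polynomial time. If $N(\mu)\ge1$, Theorems 1 and 2 hold for its ground state, with $N+\Delta^{-1}$ in $\mathcal P$ replaced by $\mu_{\max}+\sigma^{-1}$.*

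*Proof.* We first bound $N(\mu)$. For $N\ge2$, divide the ring into $\lfloor N/2\rfloor$ boxes of equal length $b$. If particle $j$ lies in a given box, then as a function of $x_i$,

$$
\int_{\rm box}|\psi|^2\,dx_i\le2b\,|\psi|^2_{x_i=x_j}+2b^2\int_{\rm box}|\partial_i\psi|^2\,dx_i .
$$

Assign half of each pair interaction to each partner. Every particle that shares its box then contributes at least $\min(g/4b,\,1/2b^2)$ to the energy, and at least $N/2$ particles share a box. Since $E_0(N(\mu))\le\mu N(\mu)$, it follows that

$$
N(\mu)\le N_*:=\big\lceil1+16L\mu_{\max}/g+4L\sqrt{\mu_{\max}}\,\big\rceil .
$$

Put $d=\sigma/(N_*+2)^2$. We exclude all $\mu$ within distance $d$ of one of the slopes

$$
\frac{E_0(N)-E_0(N')}{N-N'},\qquad0\le N'<N\le N_*+1 .
$$

The excluded set has measure at most $\sigma$. For every other $\mu$, the values $E_0(N)-\mu N$ with $N\le N_*+1$ differ pairwise by at least $d$. Energies computed to error $d/3$, as in Section 2.3, therefore identify $N(\mu)$. Adding the inequalities for its two neighbors $N(\mu)\pm1$ gives $\Delta\ge2d$. ∎

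## 4 Conclusion

We have shown that the exact ground-state dynamic structure factor of contact-interacting bosons in a one-dimensional optical lattice can be computed classically in polynomial time at fixed resolving power. The error bound accounts for the continuum limit, the projection on the ground state, the sampling and the continuation to real frequency. The result holds for shallow and deep lattices and for every repulsive coupling, and it extends to the nonlinear spectral densities at fixed order. At fixed particle number the cost depends on the charge gap, which the algorithm determines. Outside a small set of chemical potentials this dependence can be removed.

The degrees of the polynomials are large and we have not optimized them, so the algorithm in this form does not compete with tVMC in practice. Its cost grows exponentially with the resolving power, and it does not treat strong pulses beyond a fixed order. It remains open whether the charge gap of this continuum model is bounded below by an inverse polynomial at every filling. Such a bound would make Theorem 1 polynomial in the system size at every particle number.
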